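\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\CS{\mathcal S}
\def\vol{\operatorname{vol}}

\title[A short proof of bubble tree convergence]{A Short Proof of Bubble Tree Convergence for Conformal Metrics with Integral-bounded Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_k$ be unit volume metrics in a fixed conformal class on a closed $n$-manifold, with scalar curvature bounded in $L^p$, $p>\frac n2$. We use a comparison lemma and a greedy choice of balls to bound each conformal factor by a sum of boundedly many standard bubbles. The bubble tree theorem of Li and Zhou, with its volume identity and no neck property, follows directly from this bound.
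\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Li and Zhou \cite{LZ} on limits of conformal metrics with fixed volume and $L^p$-bounded scalar curvature.

The classical convergence theorems of Cheeger \cite{Ch} and Anderson \cite{An} control the sectional or Ricci curvature together with the injectivity radius. The scalar curvature carries much less information, but within one conformal class it determines an elliptic equation. Let $(M,g)$ be a closed connected manifold of dimension $n\ge3$, with distance $d$, and put
$$
a=\frac{n-2}{2},\qquad N=\frac{2n}{n-2},\qquad c(n)=\frac{n-2}{4(n-1)}.
$$
The scalar curvature of $g'=u^{\frac4{n-2}}g$ is given by
\begin{equation}\label{scalar}
L_gu:=-\Delta_gu+c(n)R(g)u=c(n)R(g')u^{N-1}.
\end{equation}

Gursky \cite{Gu} studied compactness in a conformal class under an $L^p$ bound on the full curvature tensor, and Dong and Li \cite{DL} under such a bound on the Ricci tensor. When only the scalar curvature is controlled, bubbles occur, even if it is constant \cite{Br}. For the critical exponent $p=\frac n2$, see \cite{ACT,DLX,Xu}. Following \cite{LZ}, we fix $p>\frac n2$ and consider metrics $g'$, with $0<u\in W^{2,p}(M)$, such that
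\begin{equation}\label{hyp}
\vol(M,g')=1,\qquad \int_M|R(g')|^p\,dV_{g'}\le\Lambda .
\end{equation}

Li and Zhou find the bubbles by $\epsilon$-regularity and bound their number by a gap theorem. They prove a Three Circles Theorem to remove singularities and to estimate annuli, and they reach general necks by induction on the bubble tree. We know of no other proof of their theorem. The later bubble analysis in \cite{Xu} also relies on a three circles lemma.

We replace all of these steps by one estimate for a single metric (Theorem \ref{point}): if \eqref{hyp} holds, then
\begin{equation}\label{intro}
u\le C+C\sum_{\alpha=1}^m\Big(\frac{r^\alpha}{(r^\alpha+d(x^\alpha,\cdot))^2}\Big)^{\frac{n-2}2},\qquad m\le C.
\end{equation}
The idea is as follows. Let $W\geq 1$ be a supersolution of $-\Delta_g+1$. If the set $\{u>2W\}$ has small $g'$-volume, then $u\le4W$ everywhere. If it does not, adding one bubble to $W$ removes a definite amount of volume from $\{u>W\}$. As the total volume is $1$, this can happen only a bounded number of times. The relative positions of the bubbles play no role. Given \eqref{intro}, the only singularities to remove are those of bounded functions, and the size of a neck is bounded by an explicit integral.

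The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{LZ}}]\label{main1}
Suppose that the metrics $g_k=u_k^{\frac4{n-2}}g$ satisfy \eqref{hyp} and that $u_k\rightharpoonup u_0$ in $W^{1,2}(M)$. Along a subsequence, $u_k\rightharpoonup u_0$ in $W^{2,p}_{loc}(M\setminus\CS)$ for a finite set $\CS$, and $u_0\in W^{2,p}(M)$ is either positive or identically zero. There are sequences $x_k^\alpha\to x^\alpha$ and $r_k^\alpha\to0$, $1\le\alpha\le m$, with $\CS=\{x^1,\dots,x^m\}$ (repetitions allowed), which have the following properties.

1) For $\alpha\ne\beta$,
$$
\frac{d(x_k^\alpha,x_k^\beta)}{r_k^\alpha+r_k^\beta}+\frac{r_k^\alpha}{r_k^\beta}+\frac{r_k^\beta}{r_k^\alpha}\to\infty .
$$

2) In normal coordinates at $x^\alpha$, the functions $v_k^\alpha(z)=(r_k^\alpha)^au_k(x_k^\alpha+r_k^\alpha z)$ have a positive weak limit $v^\alpha$ in $W^{2,p}_{loc}(\R^n\setminus\CS^\alpha)$, for a finite set $\CS^\alpha$.

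3) The metric $g^\alpha=(v^\alpha)^{\frac4{n-2}}g_{\R^n}$ is the restriction of a $W^{2,p}$ metric on $S^n=\R^n\cup\{\infty\}$.

4) With $g^0=u_0^{\frac4{n-2}}g$, we have $\vol(M,g^0)+\sum_{\alpha=1}^m\vol(S^n,g^\alpha)=1$.

5) The union of $(M,g^0)$ and the spheres $(S^n,g^\alpha)$ is connected. More precisely, suitable identifications among the points of $\CS$ and of the sets $\CS^\alpha\cup\{\infty\}$ turn their disjoint union into a connected length space, which is the Gromov-Hausdorff limit of $(M,g_k)$. Here $(M,g^0)$ is a point if $u_0=0$.
\end{thm}

We have listed the bubbles at all points of $\CS$ together, as 4) requires. In \cite{LZ}, 5) is established in the form that the diameters of the necks tend to zero. This is Proposition \ref{neck} below.

The estimate \eqref{intro} also gives quick proofs of the two companion theorems of \cite{LZ}.

\begin{thm}[{\cite[Theorem 1.2]{LZ}}]\label{main2}
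Suppose $u_0=0$. For a subsequence and suitable $c_k\to\infty$, the functions $c_ku_k$ have a positive weak limit $G$ in $W^{1,q}(M)$, $1<q<\frac n{n-1}$, and in $W^{2,p}_{loc}(M\setminus\CS)$. It solves $L_gG=\sum_{y\in\CS}\lambda_y\delta_y$ with $\lambda_y\ge0$, so it is smooth near $y$ if $\lambda_y=0$. If $\lambda_y>0$ and $y$ carries only one bubble, then $C^{-1}c_k\le\sup_{B_r(y)}u_k\le Cc_k$ for small $r$ and large $k$.
\end{thm}

Let $v$ be positive and harmonic outside a finite subset of $\R^n$. We call $v$ singular at $z\in\R^n$ if it is unbounded near $z$, and singular at $\infty$ if its Kelvin transform is singular at $0$.

\begin{thm}[{\cite[Theorem 1.3]{LZ}}]\label{main3}
Let $y\in\CS$. Suppose that $u_0\neq0$, or that $u_0=0$ and $G$ is smooth near $y$, or that $y$ carries at least two bubbles. For a subsequence and suitable $y_k\to y$, $t_k\to0$, $\tilde c_k\to\infty$, the functions $\tilde c_kt_k^au_k(y_k+t_k\,\cdot)$ converge weakly in $W^{2,p}_{loc}$, outside a finite set, to a positive harmonic function with at least two singular points in $\R^n\cup\{\infty\}$.
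\end{thm}

Bounds of the shape \eqref{intro} are known from the $C^0$-theory of Druet, Hebey and Robert \cite{DHR}; see also Premoselli \cite{Pr} and Carletti and Premoselli \cite{CP}. There the critical term has a constant coefficient, and the bound is proved after the bubbles have been extracted. Here the coefficient is only in $L^p$, and the bound comes first. Our comparison lemma is the truncation method of De Giorgi and Stampacchia \cite{St}, with multiples of a supersolution as levels. Detecting bubbles through a refinement of the Sobolev embedding is an idea from the theory of profile decompositions \cite{So,Ge,PP}. What we add is the greedy construction of the supersolution and its use for the theorems above.

Section 2 collects classical tools, Section 3 proves \eqref{intro}, and Section 4 completes the proof of Theorem \ref{main1}. Sections 5 and 6 treat Theorems \ref{main2} and \ref{main3} and are not needed for the main theorem. No result of \cite{LZ} is used.

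\section{Preliminary}

Put $\theta=N-1-\frac Np$. The condition $p>\frac n2$ says exactly that $\theta>1$. With $h=c(n)R(g')u^{N/p}$, \eqref{scalar} and \eqref{hyp} give
\begin{equation}\label{eq}
L_gu=hu^\theta,\qquad \int_M|h|^p\,dV_g\le\Lambda,\qquad\int_Mu^N\,dV_g=1 .
\end{equation}
In a chart, the equation and both integrals are invariant under the rescaling
\begin{equation}\label{scale}
u\mapsto t^au(x+t\,\cdot),\qquad h\mapsto t^{n/p}h(x+t\,\cdot),\qquad g_{ij}\mapsto g_{ij}(x+t\,\cdot).
\end{equation}

We use the Sobolev embeddings, the linear $W^{2,p}$ theory \cite[Chapter 9]{GT}, the $L^2$ bound for the Hardy-Littlewood maximal operator $\mathcal M$, and the following three facts. We write $A\asymp B$ for $C^{-1}B\le A\le CB$.

\medskip
\noindent{\bf Green function} (\cite[Appendix A]{DHR}). The Green function $\Gamma_x$ of $P=-\Delta_g+1$ with pole $x$ satisfies $\Gamma_x\asymp d(x,\cdot)^{2-n}$ and $|\nabla\Gamma_x|\le Cd(x,\cdot)^{1-n}$, uniformly in $x$.

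\medskip
\noindent{\bf Harnack inequality} (\cite{Se,St}). If $\phi\ge0$ is a weak solution of $-\Delta\phi=V\phi$ on a connected open set $\Omega$ and $V\in L^p(\Omega)$, then $\sup_K\phi\le C\inf_K\phi$ for compact $K\subset\Omega$. The constant depends only on $K$, $\Omega$, $p$, and bounds for $\|V\|_{L^p}$ and the metric.

\medskip
\noindent{\bf Potential inequality} (\cite[Lemma 7.16]{GT}). If $f$ is Lipschitz on a closed ball $B\subset\R^n$, with mean value $f_B$, then
\begin{equation}\label{pot}
|f(x)-f_B|\le C(n)\int_B|x-z|^{1-n}|\nabla f(z)|\,dz,\qquad x\in B .
\end{equation}

\medskip
The next lemma is a known refinement of the Sobolev inequality \cite{PP,VS}. We include its proof, which is Hedberg's argument \cite{He}. Let $r_0$ be half the injectivity radius of $g$, and set
$$
[\psi]=\sup_{x\in M,\ 0<r\le r_0}r^{a-n}\int_{B_r(x)}|\psi|\,dV_g .
$$

\begin{lem}\label{refined}
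For $\psi\in W^{1,2}(M)$ we have $\int_M|\psi|^N\,dV_g\le C[\psi]^{N-2}\|\psi\|_{W^{1,2}}^2$.
\end{lem}

\begin{proof}
H\"older's inequality gives $[\psi]\le C\|\psi\|_{L^N}$, so by density we may take $\psi$ smooth. Let $H=|\psi|+\mathcal M|\nabla\psi|$. Apply \eqref{pot} in normal coordinates on $B_r(x)$ and sum over dyadic annuli. This gives
$$
|\psi(x)|\le Cr^{-a}[\psi]+CrH(x)
$$
for $r\le r_0$. For $r>r_0$ the same holds because $|\psi|\le H$. If $\psi(x)\neq0$, the choice $r^{n/2}=[\psi]/H(x)$ yields $|\psi(x)|^N\le C[\psi]^{N-2}H(x)^2$. Now integrate.
\end{proof}

\begin{lem}\label{remove}
Let $(Y,\hat g)$ be a closed connected $n$-manifold, $Z\subset Y$ a finite set, and $h\in L^p(Y)$. Let $\phi\in W^{2,p}_{loc}(Y\setminus Z)$ be a bounded nonnegative solution of $L_{\hat g}\phi=h\phi^\theta$. Then $\phi\in W^{2,p}(Y)$, and either $\phi>0$ on $Y$ or $\phi\equiv0$.
\end{lem}

\begin{proof}
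Cut off a test function in the $\epsilon$-neighborhood of $Z$. As $\phi$ is bounded, the terms containing derivatives of the cut-off are $O(\epsilon^{n-2})$. So the equation holds on $Y$ in the sense of distributions. Its right side is in $L^p$, hence $\phi\in W^{2,p}(Y)$. The Harnack inequality with $V=h\phi^{\theta-1}-c(n)R(\hat g)$ gives the alternative.
\end{proof}

\section{The pointwise estimate}

In this section $u>0$ satisfies \eqref{eq}, $\mu=u^N dV_g$ is its volume measure, and all constants depend only on $M,g,p,\Lambda$. Our bubbles are the truncated Green functions
\begin{equation}\label{U}
U_{x,r}=\min\{r^{-a},\,r^a\Gamma_x\}\asymp\Big(\frac r{(r+d(x,\cdot))^2}\Big)^a .
\end{equation}

\begin{thm}\label{point}
There are constants $C,\kappa>0$ with the following property. For every such $u$ there are $m\le C$ balls $B_{r^\alpha}(x^\alpha)$ (possibly none), with $r^\alpha\le r_0$, such that
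$$
u\le C\Big(1+\sum_{\alpha=1}^mU_{x^\alpha,r^\alpha}\Big)\quad\mbox{on }M,\qquad (r^\alpha)^{a-n}\int_{B_{r^\alpha}(x^\alpha)}u\,dV_g\ge\kappa .
$$
\end{thm}

Call a Lipschitz function $W$ a \emph{barrier} if $W\ge1$ and $PW\ge0$ weakly. The function $U_{x,r}$ is constant near $x$ and is elsewhere the minimum of two smooth supersolutions, so $PU_{x,r}\ge0$. Thus $1$ is a barrier, and adding a positive multiple of $U_{x,r}$ to a barrier gives a barrier. We begin with a comparison lemma.

\begin{lem}\label{compare}
There are $C,\epsilon_0>0$ such that, for every barrier $W$,

1) $\|(u-W)^+\|_{W^{1,2}}\le C$;

2) if $\mu\{u>W\}\le\epsilon_0$, then $u\le2W$ on $M$.
\end{lem}

\begin{proof}
Where $u\ge1$ we have $Pu\le(|h|+C)u^\theta$. Test with $\psi=(u-W)^+$. Since $PW\ge0$ and $\frac1p+\frac\theta N+\frac1N=1$,
$$
\|\psi\|_{W^{1,2}}^2\le\int_{\{u>W\}}(|h|+C)u^\theta\psi\,dV_g\le C\mu\{u>W\}^{\theta/N}\|\psi\|_{L^N}.
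$$
By the Sobolev inequality,
\begin{equation}\label{energy}
\|\psi\|_{L^N}\le C\|\psi\|_{W^{1,2}}\le C\mu\{u>W\}^{\theta/N}.
\end{equation}
As $\mu(M)=1$, this proves 1).

Let $A(t)=\mu\{u>tW\}$ and $1\le s<t\le2$. On $\{u>tW\}$ we have $u-sW\ge\frac{t-s}2u$. Hence \eqref{energy}, applied to the barrier $sW$, gives
$$
A(t)\le C(t-s)^{-N}A(s)^\theta .
$$
So $A_j=A(2-2^{-j})$ satisfies $A_{j+1}\le C_12^{jN}A_j^\theta$. Put $b=2^{-N/(\theta-1)}<1$ and define $\epsilon_0$ by $C_1\epsilon_0^{\theta-1}=b$. If $A_0\le\epsilon_0$, then $A_j\le\epsilon_0b^j$ by induction. Therefore $A(2)=0$, which is 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $W$ be a barrier with $\mu\{u>2W\}>\epsilon_0$, and let $\psi=(u-W)^+$. Since $\psi\ge u/2$ on $\{u>2W\}$, we have $\int_M\psi^N\,dV_g\ge2^{-N}\epsilon_0$. Lemma \ref{refined} and part 1) of Lemma \ref{compare} then bound $[\psi]$ from below. So there are a constant $\kappa>0$ and a ball $B=B_r(x)$, $r\le r_0$, with
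$$
\int_{B\cap\{u>W\}}u\,dV_g\ge\int_B\psi\,dV_g\ge2\kappa r^{n-a}.
$$
Define $K$ by $K^{1-N}=\kappa$. Since $aN=n$,
$$
\int_{\{u>Kr^{-a}\}}u\,dV_g\le(Kr^{-a})^{1-N}\mu(M)=\kappa r^{n-a}.
$$
Thus the set $E=B\cap\{W<u\le Kr^{-a}\}$ satisfies
$$
\kappa r^{n-a}\le\int_Eu\,dV_g\le\mu(E)^{\frac1N}\vol(B,g)^{1-\frac1N}\le C\mu(E)^{\frac1N}r^{n-a},
$$
and so $\mu(E)\ge\tau$ for a constant $\tau>0$. By \eqref{U} there is a constant $K'$ with $K'U_{x,r}\ge Kr^{-a}$ on $B$. The barrier $W'=W+K'U_{x,r}$ is at least $u$ on $E$, whence
$$
\mu\{u>W'\}\le\mu\{u>W\}-\tau .
$$

The constants $\kappa,\tau,K'$ do not depend on $W$. Start from $W=1$ and repeat this step as long as $\mu\{u>2W\}>\epsilon_0$. The process stops after at most $1/\tau$ steps. Then Lemma \ref{compare}, applied to the barrier $2W$, gives $u\le4W$.
\end{proof}

\section{Bubble tree}

We now prove Theorem \ref{main1}. We pass to subsequences freely. From here on constants may depend on the sequence, but not on $k$ or on the parameter $\delta$ below.

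\subsection{The bubbles}
Apply Theorem \ref{point} to each $u_k$. We may assume that $m$ is fixed, that $x_k^\alpha\to x^\alpha$, and that $r_k^\alpha$ converges. Write $U_k^\alpha=U_{x_k^\alpha,r_k^\alpha}$ and $U_k^0=1$. If $r_k^\alpha\not\to0$, then $U_k^\alpha\le C$ and we discard $\alpha$. If the quantity in 1) is bounded along a subsequence for some $\alpha\neq\beta$, then $U_k^\beta\le CU_k^\alpha$ by \eqref{U} and we discard $\beta$. After this, all $r_k^\alpha\to0$, property 1) holds, and
\begin{equation}\label{bound}
u_k\le C_0\sum_{\alpha=0}^mU_k^\alpha .
\end{equation}

Let $\CS=\{x^1,\dots,x^m\}$, and fix disjoint normal charts at its points. By \eqref{bound}, $u_k\le C_0+o(1)$ on compact subsets of $M\setminus\CS$. By \eqref{eq} and the interior $W^{2,p}$ estimate, $u_k\to u_0$ weakly in $W^{2,p}_{loc}(M\setminus\CS)$, hence locally uniformly there. The limit satisfies $u_0\le C_0$ and $L_gu_0=h_0u_0^\theta$, where $h_0$ is the weak $L^p$ limit of $h_k$. Lemma \ref{remove} gives the assertions about $u_0$.

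As in \cite{LZ}, call two sequences of centers and radii \emph{essentially different} if they satisfy 1). Let $y_k\to y\in\CS$ and $t_k\to0$, and suppose that $(y_k,t_k)$ is essentially different from $(x_k^\beta,r_k^\beta)$. We claim that
\begin{equation}\label{vanish}
t_k^aU_k^\beta(y_k+t_kz)\to0
\end{equation}
locally uniformly on $\R^n$ minus at most one point. Indeed, the left side is comparable to $\big(\rho_k(\rho_k+d_k(z))^{-2}\big)^a$, where $\rho_k=r_k^\beta/t_k$ and $d_k(z)=d(x_k^\beta,y_k+t_kz)/t_k$. If $\rho_k\to\infty$ or $d_k(0)\to\infty$, this tends to zero locally uniformly on $\R^n$. If both are bounded, then 1) forces $\rho_k\to0$, and the only exceptional point is $\lim(x_k^\beta-y_k)/t_k$. Trivially, \eqref{vanish} also holds for $\beta=0$.

Fix $\alpha\geq1$, take $(y_k,t_k)=(x_k^\alpha,r_k^\alpha)$, and let $\CS^\alpha$ consist of the exceptional points for the indices $\beta\ne\alpha$. By \eqref{bound} and \eqref{vanish}, $v_k^\alpha$ is locally bounded on $\R^n\setminus\CS^\alpha$. Using \eqref{scale} and the interior estimate, we get $v_k^\alpha\to v^\alpha$ weakly in $W^{2,p}_{loc}(\R^n\setminus\CS^\alpha)$ and locally uniformly there, with
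\begin{equation}\label{limit}
-\Delta v^\alpha=h^\alpha(v^\alpha)^\theta,\qquad h^\alpha\in L^p(\R^n),\qquad 0\le v^\alpha\le C(1+|z|)^{2-n}.
\end{equation}
The lower bound in Theorem \ref{point} gives $\int_{B_2}v_k^\alpha\,dz\ge\kappa/2$ for large $k$. Since $v_k^\alpha$ is bounded in $L^N(B_2)$, it converges in $L^1(B_2)$, so $v^\alpha\not\equiv0$.

The round metric is $g_{S^n}=\omega^{\frac4{n-2}}g_{\R^n}$, where $\omega=\big(\frac2{1+|z|^2}\big)^a$. By \eqref{limit}, $\phi=v^\alpha/\omega$ is bounded. By conformal covariance it solves $L_{g_{S^n}}\phi=(\omega^{-N/p}h^\alpha)\phi^\theta$ outside $\CS^\alpha\cup\{\infty\}$, and the coefficient is in $L^p(S^n)$ because $dV_{S^n}=\omega^Ndz$. Lemma \ref{remove} shows that $\phi$ is a positive function in $W^{2,p}(S^n)$. This proves 2) and 3).

By \eqref{bound} and \eqref{vanish}, a rescaling which is essentially different from all $(x_k^\alpha,r_k^\alpha)$ has limit zero. So our list contains every bubble.

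\subsection{The necks}
For small $\delta>0$ and $\alpha\ge1$, put
$$
D^\alpha_\delta=\overline B_{1/\delta}\setminus\bigcup_{z\in\CS^\alpha}B_\delta(z),\qquad
\Omega^\alpha_{k,\delta}=x_k^\alpha+r_k^\alpha D_\delta^\alpha,
$$
and let $\Omega^0_{k,\delta}=D^0_\delta=M\setminus\bigcup_{y\in\CS}B_\delta(y)$. For distinct $\alpha,\beta\in\{0,\dots,m\}$, \eqref{U} and \eqref{vanish} show that $U_k^\beta/U_k^\alpha\to0$ uniformly on $\Omega^\alpha_{k,\delta}$. Hence these $m+1$ compact sets are disjoint for large $k$. The \emph{necks} are the components of
$$
T_{k,\delta}=M\setminus\bigcup_{\alpha=0}^m\Omega^\alpha_{k,\delta}.
$$

\begin{pro}\label{neck}
For small $\delta$ and $k\ge k(\delta)$, we have $\vol(T_{k,\delta},g_k)\le C\delta^n$, and every neck has diameter at most $C\delta$ in $(M,g_k)$.
\end{pro}

\begin{proof}
We have $\vol(M\setminus\Omega^0_{k,\delta},g)\le C\delta^n$, and for $\alpha\ge1$, \eqref{U} gives
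$$
\int_{M\setminus\Omega^\alpha_{k,\delta}}(U_k^\alpha)^N\,dV_g\le C\int_{\R^n\setminus D_\delta^\alpha}\frac{dz}{(1+|z|)^{2n}}+o(1)\le C\delta^n .
$$
The volume estimate now follows from \eqref{bound}.

Let $x,x'$ be distinct points of one neck. They lie in the same ball $B_\delta(y)$, $y\in\CS$. In the chart at $y$, let $B\subset B_{2\delta}(y)$ be the closed Euclidean ball having the segment $[x,x']$ as a diameter. By \eqref{bound}, the Lipschitz function $f=d_{g_k}(x,\cdot)$ satisfies on $B$
$$
|\nabla f|\le Cu_k^{1/a}\le C+C\sum_{\alpha:\,x^\alpha=y}w^\alpha,\qquad w^\alpha(z)=\frac{r_k^\alpha}{(r_k^\alpha+|z-x_k^\alpha|)^2}.
$$
Write $I(w)=\int_B(|z-x|^{1-n}+|z-x'|^{1-n})\,w(z)\,dz$. Applying \eqref{pot} at $x$ and at $x'$, we get
$$
d_{g_k}(x,x')\le CI(1)+C\sum_{\alpha:\,x^\alpha=y}I(w^\alpha).
$$
Here $I(1)\le C|x-x'|\le C\delta$. The neck is connected and misses $\Omega^\alpha_{k,\delta}$, so for each $\alpha$ there are two cases.

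If the neck lies in one of the small balls removed from $\Omega^\alpha_{k,\delta}$, then $|x-x'|\le2\delta r_k^\alpha$. Since $w^\alpha\le1/r_k^\alpha$, we obtain $I(w^\alpha)\le C\delta$.

Otherwise $|x-x_k^\alpha|$ and $|x'-x_k^\alpha|$ both exceed $r_k^\alpha/\delta$. For $\xi\neq0$ the integral $\int_{\R^n}|z|^{-2}|z-\xi|^{1-n}dz$ converges, as $n\ge3$, and by scaling it equals $C/|\xi|$. Since $w^\alpha\le r_k^\alpha|z-x_k^\alpha|^{-2}$, we obtain
$$
I(w^\alpha)\le\frac{Cr_k^\alpha}{|x-x_k^\alpha|}+\frac{Cr_k^\alpha}{|x'-x_k^\alpha|}\le C\delta .
$$
Thus $d_{g_k}(x,x')\le C\delta$.
\end{proof}

\subsection{The limit space}
By uniform convergence, $\vol(\Omega^\alpha_{k,\delta},g_k)\to\vol(D_\delta^\alpha,g^\alpha)$ for $0\le\alpha\le m$. Proposition \ref{neck} gives
$$
\Big|1-\sum_{\alpha=0}^m\vol(D^\alpha_\delta,g^\alpha)\Big|\le C\delta^n,
$$
and 4) follows as $\delta\to0$.

For 5), let $\delta=\delta_k\to0$ so slowly that Proposition \ref{neck} applies and the natural maps $(D^\alpha_\delta,g^\alpha)\to(\Omega^\alpha_{k,\delta},g_k)$ change lengths by factors $1+o(1)$. If $u_0=0$, we require instead, for $\alpha=0$, that the $g_k$-diameter of $\Omega^0_{k,\delta}$ tend to zero.

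The boundary spheres of the sets $\Omega^\alpha_{k,\delta}$ correspond to the points of $\CS$ and of the sets $\CS^\alpha\cup\{\infty\}$, which we call marked points. Each sphere borders exactly one neck, and each neck is bordered by at least one sphere. Identify two marked points when their spheres border the same neck. Along a subsequence this rule does not depend on $k$. It glues $(M,g^0)$ and the $(S^n,g^\alpha)$ into a compact space $X$, which is connected because $M$ is.

In $(M,g_k)$, collapse the closure of each neck to a point, and collapse $\Omega^0_{k,\delta}$ too if $u_0=0$. In $X$, for each class of marked points, collapse the union of the closed balls around them that were removed to form the $D^\alpha_\delta$. Collapsing $J$ sets of diameter at most $\epsilon$ changes distances by at most $J\epsilon$, since a path never needs to visit one of them twice. Here $J$ is bounded and $\epsilon\to0$. The two quotients consist of the same pieces $D^\alpha_\delta$, glued in the same way, so their distances agree up to factors $1+o(1)$. Hence $(M,g_k)\to X$ in the Gromov-Hausdorff sense. This completes the proof of Theorem \ref{main1}. \qed

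\section{The proof of Theorem \ref{main2}}

As in \cite{LZ}, we compute the contribution of each bubble to $L_gG$. Let $p'=\frac p{p-1}<\frac n{n-2}$, and set
$$
c_k^{-1}=\|u_k\|_{L^{p'}}+\sum_{\alpha=1}^m(r_k^\alpha)^a,\qquad \ell_\alpha=\lim_{k\to\infty}c_k(r_k^\alpha)^a .
$$
Since $u_0=0$, we have $c_k\to\infty$. By \eqref{bound},
\begin{equation}\label{split}
u_k^\theta\le u_k\min\{u_k,2C_0\}^{\theta-1}+C\sum_{\alpha=1}^m(U_k^\alpha)^\theta .
\end{equation}
We have $\frac n{p'}-a\theta=a$ and $(n-2)\theta p'=\frac{2n\theta}{\theta+1}>n$. So \eqref{U} gives
\begin{equation}\label{tail}
c_k\|(U_k^\alpha)^\theta\|_{L^{p'}(M)}\le C,\qquad
\lim_{\delta\to0}\limsup_{k\to\infty}c_k\|(U_k^\alpha)^\theta\|_{L^{p'}(M\setminus\Omega^\alpha_{k,\delta})}=0 .
\end{equation}
By \eqref{eq} and H\"older's inequality, $P(c_ku_k)$ is bounded in $L^1$. By Green's formula, $c_ku_k$ is bounded in $W^{1,q}$ for all $1<q<\frac n{n-1}$. So it converges to some $G\ge0$, weakly in these spaces and strongly in $L^{p'}$.

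Since $u_k\to0$ almost everywhere, $c_k$ times the first term on the right of \eqref{split} tends to zero in $L^{p'}$. With \eqref{tail} and \eqref{scale} this gives, for $\varphi\in C^\infty(M)$,
$$
\int_MG\,L_g\varphi\,dV_g=\lim_{\delta\to0}\lim_{k\to\infty}\sum_{\alpha=1}^m\int_{\Omega^\alpha_{k,\delta}}c_k\varphi\,L_gu_k\,dV_g=\sum_{\alpha=1}^m\ell_\alpha\nu_\alpha\varphi(x^\alpha),
$$
where $\nu_\alpha=-\int_{\R^n}\Delta v^\alpha\,dz$ converges absolutely by \eqref{limit}. By 3), $|z|^{n-2}v^\alpha(z)$ has a limit $b_\alpha>0$ at infinity. Take $\eta\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Testing with $\eta(\cdot/R)$ and letting $R\to\infty$, we find
$$
\nu_\alpha=-b_\alpha\int_{\R^n}|z|^{2-n}\Delta\eta\,dz=(n-2)|S^{n-1}|\,b_\alpha>0 .
$$
Thus $L_gG=\sum_y\lambda_y\delta_y$ with $\lambda_y=\sum_{x^\alpha=y}\ell_\alpha\nu_\alpha\ge0$. If $G$ were zero, all $\ell_\alpha$ would vanish, contradicting $\|G\|_{L^{p'}}+\sum_\alpha\ell_\alpha=1$. So $G>0$ by the Harnack inequality.

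Away from $\CS$, the function $c_ku_k$ solves a linear equation whose potential $h_ku_k^{\theta-1}-c(n)R(g)$ is locally bounded in $L^p$. The Harnack inequality and the interior estimate give weak convergence in $W^{2,p}_{loc}(M\setminus\CS)$.

Finally, if $\alpha$ is the only bubble at $y$ and $\lambda_y>0$, then $\ell_\alpha>0$. By \eqref{bound} and 2), $\sup_{B_r(y)}u_k\asymp(r_k^\alpha)^{-a}\asymp c_k$. \qed

\section{The proof of Theorem \ref{main3}}

We keep the idea of \cite{LZ}, which is to rescale at the thinnest place of a neck. We work in the chart at $y$ and consider only the bubbles at $y$.

Given $y_k\to y$ and $t_k\to0$, let $\tilde u_k=t_k^au_k(y_k+t_k\,\cdot)$, and let $\tilde\CS$ be the set of finite limits of the sequences $(x_k^\alpha-y_k)/t_k$. Since $U_{x,r}\le Cd(x,\cdot)^{-a}$, \eqref{bound} shows that $\tilde u_k$ is locally bounded on $\R^n\setminus\tilde\CS$. So the Harnack inequality holds there, uniformly in $k$. Suppose that $\tilde u_k(e)\to0$ at some $e\notin\tilde\CS$. Then $\tilde u_k\to0$ locally uniformly, and the potential in its equation tends to zero in $L^p_{loc}$. Therefore
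\begin{equation}\label{harm}
\tilde u_k/\tilde u_k(e)\rightharpoonup v\ \mbox{ in }W^{2,p}_{loc}(\R^n\setminus\tilde\CS),\qquad v>0,\quad\Delta v=0 .
\end{equation}
We must choose $(y_k,t_k)$ so that $v$ has two singular points. First assume that the following holds for some $\alpha$.

\medskip
$(*)$ There are $s_k$, constant or tending to zero, with $s_k/r_k^\alpha\to\infty$, such that suitable multiples of $u_k(x_k^\alpha+s_k\,\cdot)$ converge locally uniformly on $\overline B_1\setminus\{0\}$ to a bounded positive function.

\medskip
Choose a unit vector $e$ different from the limiting directions of the nonzero vectors $x_k^\beta-x_k^\alpha$. For every rescaling with $y_k=x_k^\alpha$, the open ray through $e$ then misses $\tilde\CS$. Let $t_k$ minimize $F_k(t)=t^au_k(x_k^\alpha+te)$ on $[r_k^\alpha,s_k]$.

The functions $F_k(\sigma r_k^\alpha)$ converge locally uniformly on $[1,\infty)$ to $\sigma^av^\alpha(\sigma e)$, which is positive and tends to zero as $\sigma\to\infty$. Hence $F_k(t_k)\to0$ and $t_k/r_k^\alpha\to\infty$. By $(*)$, multiples of $F_k(\sigma s_k)$ converge locally uniformly on $(0,1]$ to a positive function which tends to zero as $\sigma\to0$. Hence $t_k/s_k\to0$. Since $\tilde u_k(e)=F_k(t_k)$, \eqref{harm} applies, and minimality gives $\sigma^av(\sigma e)\ge1$ for all $\sigma>0$. So $v$ is singular at $0$ and at $\infty$.

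If $u_0\ne0$, or if $G$ is smooth near $y$, then $(*)$ holds with $s_k$ a small constant. It remains to treat two bubbles $\alpha\ne\beta$ at $y$, say with $r_k^\alpha\le r_k^\beta$. Put $s_k=r_k^\beta+|x_k^\alpha-x_k^\beta|$, so that $s_k/r_k^\alpha\to\infty$ by 1), and rescale at $(x_k^\alpha,s_k)$.

\medskip
\noindent{\bf Case 1.} For some $\gamma$, $(x_k^\alpha,s_k)$ is not essentially different from $(x_k^\gamma,r_k^\gamma)$. Then the limit is a translate and dilate of $v^\gamma$, and $(*)$ holds after multiplying $s_k$ by a small constant.

\medskip
\noindent{\bf Case 2.} It is essentially different from every bubble. Then \eqref{bound} and \eqref{vanish} show that \eqref{harm} applies. Also $r_k^\beta/s_k\to0$, so $(x_k^\beta-x_k^\alpha)/s_k$ tends to a unit vector $z$. If $v$ is singular at both $0$ and $z$, we are done. Otherwise $v$ is bounded near one of them, and $(*)$ holds for $\alpha$ or for $\beta$, again after multiplying $s_k$ by a small constant. \qed

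\end{document}
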